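\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of Yuan's Lang-Trotter Bounds\\ for Non-Geometric Quadratic Inductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a two-dimensional Galois representation induced from a $p$-adic character, with weights $a,b$, of an imaginary quadratic field. Yuan proved that a given nonzero integer is the Frobenius trace at $O(X^\varepsilon)$ primes up to $X$ when $(a,b)\notin\mathbb Q^2$, and at finitely many primes when $(a,b)\in\mathbb Q^2\setminus\mathbb Z^2$. We give a short proof whose only substantial input is Artin reciprocity. The idea is to use a Frobenius eigenvalue as the parameter. For non-rational weights, this reduces the problem to counting the integral values of two explicit power series in one variable. For rational non-integral weights, one Galois conjugation confines the eigenvalue to an explicit finite set. No rigid geometry, Pila-Wilkie theorem or ramification theory is needed, and the proof includes $p=2$.
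\end{abstract}

\textbf{2020 Mathematics Subject Classification.}
Primary 11F80; Secondary 11R37, 11D45.

\textbf{Keywords:}
Lang--Trotter conjecture; Frobenius eigenvalues; $p$-adic characters; quadratic induction; determinant method.

\section{Introduction}

Given a continuous two-dimensional $p$-adic representation $\rho$ of $G_{\mathbb Q}$ and an integer $r$, define
\[
\pi_{\rho,r}(X)=\#\{\ell\le X\text{ prime}:\ \rho\text{ is unramified at }\ell,\ \operatorname{tr}\rho(\operatorname{Frob}_\ell)=r\},
\]
with $\operatorname{Frob}_\ell$ an arithmetic Frobenius element. When $\rho$ comes from an elliptic curve and $r\ne0$, Lang and Trotter \cite{LT} conjectured that $\pi_{\rho,r}(X)$ has order $\sqrt X/\log X$, unless there is a congruence obstruction. For a curve with complex multiplication, $\rho$ is induced from a character of an imaginary quadratic field; see Wan-Xi \cite{WX} for results in that case.

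Representations that are not geometric in the sense of Fontaine-Mazur \cite{FM} can behave differently. Pande \cite{Pande} gave infinitely ramified examples. Yuan \cite{Yuan} studied quadratic inductions, which are non-geometric exactly when the two weights of the inducing character are not both integers \cite[Corollary~1.3]{Yuan}, and proved the following theorem for odd $p$. The definition of the weights is recalled in Section~\ref{sec:local}.

\begin{theorem}[{\cite[Theorem~1.1]{Yuan}}]\label{thm:main}
Suppose that $K$ is an imaginary quadratic field, $p$ is any prime, and $E$ is a finite extension of $\mathbb Q_p$. Let $\chi:G_K\to\mathcal O_E^\times$ be a continuous character with weights $a,b$ at $p$, let $\rho=\operatorname{Ind}_{G_K}^{G_{\mathbb Q}}\chi$, and let $r$ be a nonzero integer.
\begin{enumerate}[(i)]
\item For $(a,b)\notin\mathbb Q^2$, one has $\pi_{\rho,r}(X)\ll_{\rho,r,\varepsilon}X^\varepsilon$ for every $\varepsilon>0$.
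\item For $(a,b)\in\mathbb Q^2\setminus\mathbb Z^2$, one has $\pi_{\rho,r}(X)=O_{\rho,r}(1)$.
\end{enumerate}
\end{theorem}

Yuan's proof is the only earlier one known to us. It sorts the primes into ray classes and views them as lattice points on a rigid-analytic subset of a bidisc. Part (i) then requires the Binyamini-Kato analogue \cite{BK} of the Pila-Wilkie theorem \cite{PW}, a rigidity theorem for algebraic curves in that subset, and a comparison of algebraic and analytic irreducible components. Part (ii) is obtained from an algebraicity lemma and a study of ramification in local radical extensions.

We keep Yuan's starting point: the Frobenius eigenvalues $U,V$ satisfy $U+V=r$, and reciprocity expresses them through an element $\alpha\in K$ and its conjugate. The change is to solve for $\alpha$ and $\bar\alpha$ in terms of $U$. Apart from the easy cases $a=\pm b$, one finds locally, up to constant factors,
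\[
\alpha=U^\mu(r-U)^\nu,\qquad \bar\alpha=U^\nu(r-U)^\mu
\]
with fixed exponents $\mu,\nu$. The trace locus thus comes with an explicit parametrization. For non-rational weights, moving $U$ around $0$ and $r$ shows that these two functions are algebraically independent. There is then no algebraic part to analyze, and the required counting lemma concerns a single variable and can be proved in half a page. For rational non-integral weights, $U$ and $r-U$ are radicals over $K$ that do not lie in $K$, and this leaves finitely many choices for $U$.

The individual tools are classical. Lemma~\ref{lem:count} is the determinant method of Bombieri-Pila \cite{BP}, with residue classes in place of short arcs as in Heath-Brown \cite{HB}. Much more general non-Archimedean counting theorems appear in \cite{CCL,BK,Vermeulen}, and we claim no novelty for this lemma. Lemma~\ref{lem:independent} is the familiar monodromy proof that an irrational power is a transcendental function; the passage to a product and a quotient in it follows \cite[Section~4]{Yuan}. Conjugating a linear relation among radicals is also an old device; see \cite{Mordell,Garrett} for such relations. All three arguments are given in full.

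Section~\ref{sec:local} derives the reciprocity formula, and Section~\ref{sec:param} parametrizes the primes by an eigenvalue. Sections~\ref{sec:independent} and~\ref{sec:nonrational} prove part (i). Section~\ref{sec:rational} proves part (ii) and closes with some remarks.

\section{Local weights}\label{sec:local}

Enlarging $E$, we regard $K$ as a subfield of $E$. A bar denotes the non-trivial automorphism of $K$, and $h$ is the class number of $K$. The $p$-adic logarithm is a continuous homomorphism $\log:\mathcal O_E^\times\to E$. Its kernel is the finite group of roots of unity in $E$, whose order we call $w$.

By Artin reciprocity \cite[Chapter~VI]{Neukirch}, $\chi$ gives a continuous character of the id\`ele group $\mathbb A_K^\times$ that is trivial on $K^\times$. At a prime $\mathfrak l$ where $\chi$ is unramified, it sends a uniformizer to $\chi(\operatorname{Frob}_{\mathfrak l})$. Let $\lambda_p$ be its restriction to $(\mathcal O_K\otimes\mathbb Z_p)^\times$, and let $\tau,\tau^c:K\otimes\mathbb Q_p\to E$ extend the maps $z\mapsto z$ and $z\mapsto\bar z$. As in \cite[Section~2]{Yuan}, the \emph{weights} of $\chi$ are the elements $a,b\in E$ for which
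\begin{equation}\label{eq:weights}
\log\lambda_p(z)=-a\log\tau(z)-b\log\tau^c(z)
\end{equation}
for all $z$ near $1$. Every unit has a positive power near $1$, so \eqref{eq:weights} holds on all of $(\mathcal O_K\otimes\mathbb Z_p)^\times$.

\begin{lemma}\label{lem:reciprocity}
Let $\mathfrak l\nmid p$ be a prime of $K$ at which $\chi$ is unramified, and write $\mathfrak l^h=(\alpha)$. Then
\[
h\log\chi(\operatorname{Frob}_{\mathfrak l})=a\log\alpha+b\log\bar\alpha.
\]
\end{lemma}

\begin{proof}
The character $\chi$ is trivial on the connected group $\mathbb C^\times$. If $\mathfrak q$ lies over a prime $q\ne p$, then $\chi(\mathcal O_{K_{\mathfrak q}}^\times)$ is finite, because $\mathcal O_{K_{\mathfrak q}}^\times$ has an open pro-$q$ subgroup and $\mathcal O_E^\times$ has an open pro-$p$ subgroup. By continuity, $\log\chi$ vanishes on $\mathbb C^\times\times\prod_{\mathfrak q\nmid p}\mathcal O_{K_{\mathfrak q}}^\times$. Evaluating $\log\chi$ at the principal id\`ele $\alpha$ therefore gives
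\[
0=h\log\chi(\operatorname{Frob}_{\mathfrak l})+\log\lambda_p(\alpha).
\]
Now apply \eqref{eq:weights}.
\end{proof}

\section{Parametrization of split primes by an eigenvalue}\label{sec:param}

Let $\mathcal P$ be the set of primes $\ell\nmid p\operatorname{disc}(K)$ at which $\rho$ is unramified with Frobenius trace $r$. It suffices to count these. The trace of $\rho$ vanishes outside $G_K$, and $r\ne0$, so every $\ell\in\mathcal P$ splits in $K$. For each such $\ell$, choose a prime $\mathfrak l$ above it and a generator $\alpha\in\mathcal O_K$ of $\mathfrak l^h$. Since $\rho|_{G_K}$ is the sum of $\chi$ and its conjugate, the eigenvalues of $\rho(\operatorname{Frob}_\ell)$ are
\[
U=\chi(\operatorname{Frob}_{\mathfrak l}),\qquad V=\chi(\operatorname{Frob}_{\bar{\mathfrak l}})=r-U.
\]
Lemma~\ref{lem:reciprocity} gives
\begin{equation}\label{eq:logs}
h\log U=a\log\alpha+b\log\bar\alpha,\qquad h\log V=b\log\alpha+a\log\bar\alpha.
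\end{equation}

\begin{lemma}\label{lem:injective}
Suppose that $(a,b)\ne(0,0)$. Then the map $\ell\mapsto U$ is injective on $\mathcal P$. If moreover $a=\pm b$, then $\mathcal P$ is finite.
\end{lemma}

\begin{proof}
Since $\alpha\bar\alpha=\ell^h$, the sum and difference of the equations \eqref{eq:logs} give
\[
\log(UV)=(a+b)\log\ell,\qquad h\log(U/V)=(a-b)\log(\alpha/\bar\alpha).
\]
Both left sides depend only on $U$. Hence $U$ determines $\ell$ or $\alpha/\bar\alpha$ up to a root of unity. In either case it determines $\ell$, because $\alpha/\bar\alpha$ generates the fractional ideal $(\mathfrak l/\bar{\mathfrak l})^h$.

If $a=\pm b$, then $U/(r-U)$ or $U(r-U)$ is one of the $w$ roots of unity in $E$. As $r\ne0$, this leaves finitely many values of $U$.
\end{proof}

For the rest of this section, assume that $a\ne\pm b$. Define $\mu,\nu\in E$ by
\begin{equation}\label{eq:munu}
\mu+\nu=\frac h{a+b},\qquad \mu-\nu=\frac h{a-b}.
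\end{equation}
Solving \eqref{eq:logs} yields
\begin{equation}\label{eq:inverse}
\log\alpha=\mu\log U+\nu\log V,\qquad \log\bar\alpha=\nu\log U+\mu\log V.
\end{equation}
It remains to exponentiate. Let $R=\mathcal O_E\langle T\rangle$ be the ring of power series over $\mathcal O_E$ whose coefficients tend to zero. For $m\ge2$, the logarithm and exponential are inverse bijections between $1+p^mR$ and $p^mR$, and they commute with evaluation at points of $\mathcal O_E$. For $u\in1+TE[[T]]$, we write $u^\mu$ for the formal series $\exp(\mu\log u)$.

Fix $m\ge2$ with $p^m\mu,p^m\nu\in p^2\mathcal O_E$. Divide $\mathcal P$ into finitely many \emph{families} according to the classes of $U$ modulo $p^m\mathcal O_E$ and of $\alpha$ modulo $p^2\mathcal O_K$.

\begin{proposition}\label{prop:param}
Let $U_0,V_0,\alpha_0$ be the data of one prime in a family, and put
\[
u=1+\frac{p^mT}{U_0},\qquad v=1-\frac{p^mT}{V_0},\qquad
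x=\alpha_0u^\mu v^\nu,\qquad y=\bar\alpha_0u^\nu v^\mu.
\]
Then $x,y\in R$. For every prime in the family, the element $t=(U-U_0)/p^m$ of $\mathcal O_E$ satisfies $x(t)=\alpha$ and $y(t)=\bar\alpha$.
\end{proposition}

\begin{proof}
The choice of $m$ gives $\mu\log u+\nu\log v\in p^2R$, so $x/\alpha_0\in1+p^2R$. We have $u(t)=U/U_0$ and, since $U+V=U_0+V_0$, also $v(t)=V/V_0$. By \eqref{eq:inverse}, the elements $x(t)/\alpha_0$ and $\alpha/\alpha_0$ have the same logarithm. Both lie in $1+p^2\mathcal O_E$, so they are equal. The same argument applies to $y$.
\end{proof}

\section{Algebraic independence on the trace locus}\label{sec:independent}

The next lemma is the only place where the irrationality of a weight matters.

\begin{lemma}\label{lem:independent}
Let $u=1+c_1T$ and $v=1+c_2T$, with $c_1,c_2\in E^\times$ distinct. Let $\mu,\nu\in E$ be such that $\mu+\nu$ and $\mu-\nu$ are nonzero and not both rational. Then $u^\mu v^\nu$ and $u^\nu v^\mu$ are algebraically independent over $E$.
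\end{lemma}

\begin{proof}
It is enough to prove the independence of their product and quotient,
\[
F=(uv)^{\mu+\nu},\qquad G=(u/v)^{\mu-\nu}.
\]
Both are nonconstant, as their formal logarithms are nonzero. Suppose that $P(F,G)=0$ for a nonzero polynomial $P$ over $E$. The field generated over $\mathbb Q$ by $c_1,c_2,\mu,\nu$ and the coefficients of $P$ embeds in $\mathbb C$. We may thus read $P(F,G)=0$ as an identity of holomorphic germs at $T=0$.

Continue this identity along a loop that winds $j$ times around the zero of $u$ and $k$ times around the zero of $v$. These zeros are distinct, so every pair $(j,k)\in\mathbb Z^2$ occurs, and we obtain
\[
P\bigl(e^{2\pi i(j+k)(\mu+\nu)}F,\ e^{2\pi i(j-k)(\mu-\nu)}G\bigr)=0.
\]
If $\mu+\nu\notin\mathbb Q$, take $k=j$. The polynomial $P(Z,G)$ in $Z$ then has infinitely many roots in the domain $\mathbb C[[T]]$, so it is zero. But the nonconstant series $G$ is transcendental over $\mathbb C$, so $P=0$, a contradiction. If $\mu-\nu\notin\mathbb Q$, take $k=-j$ and argue in the same way with $P(F,Z)$.
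\end{proof}

\section{Non-rational weights}\label{sec:nonrational}

For $\beta\in K$, write $|\beta|=(\beta\bar\beta)^{1/2}$ for the complex absolute value. For $f\in R$, write $\tilde f$ for the polynomial obtained by reducing $f$ modulo the maximal ideal of $\mathcal O_E$. If $\tilde f\ne0$, then $f$ has at most $\deg\tilde f$ zeros in $\mathcal O_E$. This is Strassmann's bound, and it follows by induction on the degree: if $f(t)=0$, then $f=(T-t)g$ with $g\in R$ and $\deg\tilde g=\deg\tilde f-1$.

\begin{lemma}\label{lem:count}
Let $x,y\in R$ be algebraically independent over $E$. For $H\ge1$, put
\[
S(H)=\{t\in\mathcal O_E:\ x(t),y(t)\in\mathcal O_K,\ |x(t)|\le H,\ |y(t)|\le H\}.
\]
Then $\#S(H)\ll H^\varepsilon$ for every $\varepsilon>0$, with a constant independent of $H$.
\end{lemma}

\begin{proof}
Fix an integer $D\ge2$ and put $n=D^2$. The monomials $x^iy^j$ with $0\le i,j<D$ are linearly independent over $E$. Call them $f_1,\dots,f_n$, and let $L$ be their $E$-span. The set $L\cap R$ is the unit ball for the Gauss norm on the finite-dimensional space $L$, so it is a finitely generated $\mathcal O_E$-module. The reductions of its elements therefore have degree at most some $M$. After scaling, Strassmann's bound shows that every nonzero element of $L$ has at most $M$ zeros in $\mathcal O_E$.

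Let $k$ be the least integer with
\begin{equation}\label{eq:k}
p^k>(nH^{2D})^{4/(n-1)}.
\end{equation}
Suppose that $t_1,\dots,t_n\in S(H)$ are congruent modulo $p^k$, and put $\Delta=\det(f_i(t_j))$. Then $\Delta\in\mathcal O_K$ and $|\Delta|\le(nH^{2D})^n$. On the other hand, $\Delta$ is divisible in $\mathcal O_E$ by $\prod_{i<j}(t_j-t_i)$. For polynomials $f_i$ this is the usual Vandermonde divisibility, and it extends to $R$ by taking limits. Hence the rational integer $\Delta\bar\Delta$ is divisible by $p^{kn(n-1)/2}$, while \eqref{eq:k} gives
\[
0\le\Delta\bar\Delta\le(nH^{2D})^{2n}<p^{kn(n-1)/2}.
\]
Thus $\Delta=0$.

It follows that, as $t$ runs over the points of $S(H)$ in one class modulo $p^k$, the vectors $(f_1(t),\dots,f_n(t))$ lie in a hyperplane of $E^n$. These points are then zeros of a single nonzero element of $L$, so there are at most $M$ of them. With $d=[E:\mathbb Q_p]$, there are $p^{kd}$ classes, and the minimality of $k$ gives
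\[
\#S(H)\le Mp^{kd}\ll H^{8dD/(D^2-1)}.
\]
The exponent is less than $\varepsilon$ when $D$ is large.
\end{proof}

\begin{proposition}\label{prop:nonrational}
If $(a,b)\notin\mathbb Q^2$, then $\#\{\ell\in\mathcal P:\ell\le X\}\ll_{\rho,r,\varepsilon}X^\varepsilon$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:injective} we may assume that $a\ne\pm b$. Fix one of the finitely many families, and take $u,v,x,y$ from Proposition~\ref{prop:param}. We have $u\ne v$ because $U_0+V_0=r\ne0$. By \eqref{eq:munu}, the numbers $\mu\pm\nu$ are nonzero and not both rational. Hence $x,y$ are algebraically independent by Lemma~\ref{lem:independent}.

Since $|\alpha|=|\bar\alpha|=\ell^{h/2}$, each prime $\ell\le X$ in the family gives a point $t\in S(X^{h/2})$. Distinct primes give distinct points, as $x(t)y(t)=\ell^h$. Apply Lemma~\ref{lem:count} with exponent $2\varepsilon/h$.
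\end{proof}

\section{Rational non-integral weights}\label{sec:rational}

This case uses only \eqref{eq:logs} and Lemma~\ref{lem:injective}.

\begin{proposition}\label{prop:rational}
Suppose that $(a,b)\in\mathbb Q^2\setminus\mathbb Z^2$. Let $s\ge1$ be a common denominator of $a$ and $b$, and put $N=hsw$. Then $\#\mathcal P\le N^2$.
\end{proposition}

\begin{proof}
Let $\ell\in\mathcal P$. Two units of $\mathcal O_E$ with the same logarithm have the same $w$-th power, so \eqref{eq:logs} gives
\[
U^N=(\alpha^{sa}\bar\alpha^{sb})^w\in K,\qquad V^N=(\alpha^{sb}\bar\alpha^{sa})^w\in K.
\]
The valuations of $U^N$ at $\mathfrak l$ and $\bar{\mathfrak l}$ are $Na$ and $Nb$. They are not both divisible by $N$, so $U\notin K$.

Let $U'\ne U$ be a conjugate of $U$ over $K$ in $\overline E$. Like $U$, it is a root of the polynomials $Z^N-U^N$ and $(r-Z)^N-V^N$ in $K[Z]$. Thus $U'=\zeta U$ and $r-U'=\xi(r-U)$ for some $N$-th roots of unity $\zeta\ne1$ and $\xi$. Eliminating $U'$ gives
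\[
(\zeta-\xi)U=(1-\xi)r.
\]
Here $\xi\ne\zeta$, since otherwise $(1-\zeta)r=0$. So $U$ is determined by the pair $(\zeta,\xi)$, and $\ell$ is determined by $U$ by Lemma~\ref{lem:injective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every prime counted by $\pi_{\rho,r}(X)$ lies in $\mathcal P$ or divides $p\operatorname{disc}(K)$. The two assertions therefore follow from Propositions~\ref{prop:nonrational} and~\ref{prop:rational}.
\end{proof}

\begin{remark}[Uniformity in the trace]
The integer $N$ does not involve $r$. The bound in part (ii) is therefore $O_\rho(1)$, uniformly over all nonzero integers $r$.
\end{remark}

\begin{remark}[Finiteness for non-rational weights]
Lemma~\ref{lem:injective} also recovers the finiteness for $a=\pm b\notin\mathbb Q$ proved in \cite[Corollary~4.3]{Yuan}. Yuan expects finiteness for all non-rational weights. That statement goes beyond Theorem~\ref{thm:main}, and we do not prove it.
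\end{remark}

\end{document}
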